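# A Short Proof of the Bilinear Formulas for the Exceptional ($X_\ell$) Laguerre and Jacobi Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ho, Odake and Sasaki [*SIGMA* **7** (2011), 107] showed that all four families of $X_\ell$ Laguerre and Jacobi polynomials are given by a two-term bilinear formula. We give a short proof of their result, for all four families and the full range of parameters. The ratio of an $X_\ell$ polynomial to the lowest member of its family is, up to a constant, the intercept of a tangent to a plane curve. Differentiating this intercept and a companion one gives the differential equation and both shift relations. The equality with the original formulas of Odake and Sasaki reduces to one partial fraction. Orthogonality, norms and completeness are proved as well. Only standard formulas for the classical polynomials are assumed.

*2020 Mathematics Subject Classification:* 42C05; 33C45; 81Q05

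## 1 Introduction

The exceptional ($X_\ell$) polynomials of Odake and Sasaki [13, 14] come in four families, two of Laguerre type (L1, L2) and two of Jacobi type (J1, J2). Each is a complete orthogonal system of eigenfunctions of a second order differential operator. Their degrees are $\ell,\ell+1,\ldots$, which is how they escape Bochner's classification [2]. The case $\ell=1$ is due to Gómez-Ullate, Kamran and Milson [5]. Quesne [17] related the lowest cases to shape invariant potentials and Darboux transformations.

The first formulas for general $\ell$ were long. The main result of Ho, Odake and Sasaki [9] replaces them by a two-term bilinear expression. They show that it equals the original one, and that it obeys the differential equation, the shift relations and the orthogonality relation. The equality is obtained by a chain of rearrangements using five Jacobi identities, followed by limits for the Laguerre families. The two shift relations are treated as separate cubic identities, each of which is reduced to a quadratic one.

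The standard proof today uses the Darboux–Crum transformation [3, 4]. It was given by Gómez-Ullate, Kamran and Milson [6, 7] and by Sasaki, Tsujimoto and Zhedanov [18]. One factorises a classical operator, reverses the factors, computes the partner operator and identifies it with the $X_\ell$ operator. The shift relations need a second argument: either the permutability of two Darboux steps [6], or intertwining relations checked by calculation [16]. This method produces the bilinear expression, so the comparison with the original one is a separate task. For L1 a short comparison is given in [8].

The auxiliary function $\phi$ used below is the Darboux seed function of those papers. The simplification comes from dividing by the lowest $X_\ell$ polynomial at the outset. The quotient is proportional to
$$R=p-\phi\,\frac{dp}{d\phi},$$
where $p$ is a classical polynomial. This is a Legendre transform, so $dR=-\phi\,d(dp/d\phi)$, and that identity is already the forward shift relation. Used once more, the same rule gives the differential equation directly in the required factorised form. No partner operator has to be computed or identified, and no two-step transformation or cubic identity occurs.

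The paper is arranged as follows. Section 2 defines the polynomials and states the result. The differential equation is proved in Section 3, the shift relations and shape invariance in Section 4, and orthogonality and completeness in Section 5. Section 6 contains a summary and comments. Appendix A identifies the bilinear and original forms, and Appendix B lists the classical formulas used.

We mostly keep the notation of [9], but use none of its results. A prime means $d/d\eta$, and polynomials with a negative index are zero.

## 2 Exceptional Laguerre and Jacobi polynomials

The undeformed data are as follows.

| | L | J |
|---|---|---|
| $\lambda;\ \delta$ | $g;\ 1$ | $(g,h);\ (1,1)$ |
| interval $I$ | $(0,\infty)$ | $(-1,1)$ |
| $P_n(\eta;\lambda)$ | $L_n^{(g-\frac12)}(\eta)$ | $P_n^{(g-\frac12,h-\frac12)}(\eta)$ |
| $W(\eta;\lambda)$ | $\frac12e^{-\eta}\eta^{g-\frac12}$ | $2^{-g-h-1}(1-\eta)^{g-\frac12}(1+\eta)^{h-\frac12}$ |
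| $c_2;\ c_{\mathcal F}$ | $\eta;\ 2$ | $1-\eta^2;\ -4$ |
| $f_n(\lambda)$ | $-2$ | $-2(n+g+h)$ |
| $h_n(\lambda)$ | $\dfrac{\Gamma(n+g+\frac12)}{2\,n!}$ | $\dfrac{\Gamma(n+g+\frac12)\Gamma(n+h+\frac12)}{2\,n!\,(2n+g+h)\Gamma(n+g+h)}$ |

With $\mathcal E_n(\lambda)=-2nf_n(\lambda)$, the classical polynomials satisfy
$$(c_2WP_n')'=-\tfrac14\mathcal E_nWP_n,\qquad c_{\mathcal F}P_n'(\eta;\lambda)=f_n(\lambda)P_{n-1}(\eta;\lambda+\delta),\qquad \int_IP_nP_mW\,d\eta=h_n\delta_{nm}.\tag{2.1}$$

Fix $\ell\ge1$ and put $\alpha=g+\ell-\frac12$, $\beta=h+\ell-\frac12$. (The case $\ell=0$ gives the classical polynomials; see the end of Appendix A.) The four families are specified by the next table, whose last four rows are auxiliary quantities.

| | L1 | L2 | J1 | J2 |
|---|---|---|---|---|
| range | $g>0$ | $g>0$ | $g>h>0$ | $h>g>0$ |
| $\xi_\ell(\eta;\lambda)$ | $L_\ell^{(\alpha-1)}(-\eta)$ | $L_\ell^{(-\alpha-1)}(\eta)$ | $P_\ell^{(\alpha-1,-\beta-1)}(\eta)$ | $P_\ell^{(-\alpha-1,\beta-1)}(\eta)$ |
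| $\tilde\delta$ | $-1$ | $1$ | $(-1,1)$ | $(1,-1)$ |
| $d_0$ | $1$ | $n+g+\frac12$ | $n+h+\frac12$ | $n+g+\frac12$ |
| $d_1$ | $1$ | $g+\frac12$ | $h+\frac12$ | $g+\frac12$ |
| $d_2$ | $1$ | $-\eta$ | $-1-\eta$ | $1-\eta$ |
| $\mu$ | $e^\eta$ | $\eta^{-\alpha-1}$ | $(1+\eta)^{-\beta-1}$ | $(1-\eta)^{-\alpha-1}$ |
| $\gamma=d_2\mu'/\mu$ | $1$ | $\alpha+1$ | $\beta+1$ | $\alpha+1$ |
| $\kappa$ | $\alpha+\ell$ | $d_1$ | $d_1(\alpha+\ell)$ | $d_1(\beta+\ell)$ |
| $\varepsilon$ | $-\ell$ | $\ell$ | $\ell(\ell+g-h-1)$ | $\ell(\ell+h-g-1)$ |

We write $\bar\lambda=\lambda+\ell\delta+\tilde\delta$ and
$$\xi=\xi_\ell(\eta;\lambda),\qquad \zeta=\xi_\ell(\eta;\lambda+\delta),\qquad p=P_n(\eta;\bar\lambda),\qquad w=W(\eta;\bar\lambda),\qquad E=\tfrac14\mathcal E_n(\bar\lambda).$$
Note that $f_n$ and $\mathcal E_n$ are unchanged by the shift $\tilde\delta$. The bilinear formula is
$$P_{\ell,n}(\eta;\lambda)=d_0^{-1}\,\Xi_\lambda[p],\qquad \Xi_\lambda[q]=d_1\zeta q-d_2\xi q'.\tag{2.2}$$
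The weight and the forward and backward shift operators are
$$\mathcal W=\frac{W(\eta;\lambda+\ell\delta)}{\xi^2}=\frac{c_2w}{d_2^2\xi^2},\qquad \mathcal F_\ell(\lambda)y=c_{\mathcal F}\frac{\zeta^2}{\xi}\Bigl(\frac y\zeta\Bigr)',\qquad \mathcal B_\ell(\lambda)y=-\frac{4\,(c_2\mathcal W\xi y)'}{c_{\mathcal F}\,\zeta\mathcal W}.\tag{2.3}$$
These are the operators of [9], with the logarithmic derivatives absorbed. As there, we set $\widetilde{\mathcal H}_\ell(\lambda)=\mathcal B_\ell(\lambda)\mathcal F_\ell(\lambda)$.

The result to be proved consists of four statements, valid for each family and all $n\ge0$.

**(I)** *The polynomial $P_{\ell,n}$ has degree $\ell+n$ and equals the $X_\ell$ polynomial of [13, 14], which is recalled in Appendix A.*

**(II)** *It satisfies $\widetilde{\mathcal H}_\ell(\lambda)P_{\ell,n}=\mathcal E_n(\lambda+\ell\delta)P_{\ell,n}$. Explicitly, $y=P_{\ell,n}$ solves*
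$$c_2y''+\Bigl(c_1-2c_2\frac{\xi'}{\xi}\Bigr)y'+\Bigl(\frac{2d_1c_2}{d_2}\,\frac{\zeta'}{\xi}+\varepsilon+E\Bigr)y=0,\tag{2.4}$$
*where $c_1=\alpha+1-\eta$ for* L *and $c_1=\beta-\alpha-(\alpha+\beta+2)\eta$ for* J.

**(III)** *The shift relations hold:*
$$\mathcal F_\ell(\lambda)P_{\ell,n}(\eta;\lambda)=f_n(\lambda+\ell\delta)\,P_{\ell,n-1}(\eta;\lambda+\delta),\tag{2.5}$$
$$\mathcal B_\ell(\lambda)P_{\ell,n-1}(\eta;\lambda+\delta)=-2n\,P_{\ell,n}(\eta;\lambda).\tag{2.6}$$

**(IV)** *The $P_{\ell,n}$ form an orthogonal basis of $L^2(I,\mathcal W\,d\eta)$. Their squared norms are $h_n(\lambda+\ell\delta)$ times*
$$\frac{n+\alpha+\ell}{n+\alpha}\ \ (\text{L1}),\quad \frac{n+\alpha+1}{d_0}\ \ (\text{L2}),\quad \frac{(n+\beta+1)(n+\alpha+\ell)}{d_0(n+\alpha)}\ \ (\text{J1}),\quad \frac{(n+\alpha+1)(n+\beta+\ell)}{d_0(n+\beta)}\ \ (\text{J2}).\tag{2.7}$$

We need two known facts about the deforming polynomial, and we include their proofs.

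First, $\xi$ has degree $\ell$ and no zero in the closure of $I$ (cf. [15]). For L1, the expansion (B.1) has positive coefficients. For L2 and J2, every factor of $(j-\alpha)_{\ell-j}$ in (B.1) is negative, and for J2 also $(\ell+h-g-1)_j>0$. Hence $(-1)^\ell\xi$ has positive coefficients in $\eta$ or in $1-\eta$, respectively. The J1 case follows by parity. Replacing $\lambda$ by $\lambda+\delta$ gives the same statement for $\zeta$.

Second, the function $\phi=\mu\xi$ satisfies
$$\phi'=\frac{d_1\mu\zeta}{d_2},\qquad (c_2w\phi')'=\kappa w\phi.\tag{2.8}$$
Indeed, after constant factors are cancelled, these two equations read
$$\begin{aligned}
&\text{L1:}&(e^\eta\xi)'&=e^\eta\zeta,&(\eta^\alpha\zeta)'&=(\alpha+\ell)\eta^{\alpha-1}\xi,\\
&\text{L2:}&(\eta^{-\alpha-1}\xi)'&=-d_1\eta^{-\alpha-2}\zeta,&(e^{-\eta}\zeta)'&=-e^{-\eta}\xi,\\
&\text{J1:}&\bigl((1+\eta)^{-\beta-1}\xi\bigr)'&=-d_1(1+\eta)^{-\beta-2}\zeta,&\bigl((1-\eta)^\alpha\zeta\bigr)'&=-(\alpha+\ell)(1-\eta)^{\alpha-1}\xi,\\
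&\text{J2:}&\bigl((1-\eta)^{-\alpha-1}\xi\bigr)'&=d_1(1-\eta)^{-\alpha-2}\zeta,&\bigl((1+\eta)^\beta\zeta\bigr)'&=(\beta+\ell)(1+\eta)^{\beta-1}\xi,
\end{aligned}$$
and each is an instance of the classical formulas (B.3).

In particular, $\phi$ and $\phi'$ have no zeros in $I$. The first equation in (2.8) gives
$$d_1\zeta=d_2\xi\,\frac{\phi'}{\phi}=\gamma\xi+d_2\xi',\tag{2.9}$$
and therefore
$$\Xi_\lambda[q]=d_1\zeta\Bigl(q-\phi\frac{q'}{\phi'}\Bigr)=-d_2\,\xi\,\phi\Bigl(\frac q\phi\Bigr)'.\tag{2.10}$$

By (2.9), $\Xi_\lambda[p]=\gamma\xi p+d_2(\xi'p-\xi p')$. Its leading coefficient is that of $\xi p$ multiplied by $1$ for L1, and by $\gamma-\ell+n=d_0$ otherwise. This proves the degree statement in (I). The equality in (I) is proved in Appendix A.

## 3 Fuchsian differential equations

Put $u=c_2wp'$ and $v=c_2w\phi'$. By (2.1) and (2.8),
$$u'=-Ewp,\qquad v'=\kappa w\phi.$$
Thus the plane curves $(\phi,p)$ and $(v,\kappa u)$ have slopes
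$$\frac{p'}{\phi'}=\frac uv,\qquad \frac{\kappa u'}{v'}=-E\,\frac p\phi,$$
and their tangents meet the vertical axis at
$$R=p-\phi\,\frac uv,\qquad S=\kappa u+Ev\,\frac p\phi.$$
When an intercept is differentiated, only the derivative of the slope survives:
$$R'=-\phi\Bigl(\frac uv\Bigr)'=\frac{w\phi^2}{v^2}\,S,\qquad S'=Ev\Bigl(\frac p\phi\Bigr)'=-E\,\frac{v\phi'}{\phi^2}\,R.\tag{3.1}$$

Set $\Omega=v\phi'/\phi^2=c_2w(\phi'/\phi)^2$. Then (3.1) says that $S=c_2\Omega R'$ and $S'=-E\Omega R$, that is,
$$(c_2\Omega R')'=-E\,\Omega R.\tag{3.2}$$
By (2.9) and (2.3) we have $\Omega=d_1^2\zeta^2\mathcal W$, and by (2.10) the polynomial $P_{\ell,n}$ is a constant multiple of $\zeta R$. So (2.3) and (3.2) give
$$\widetilde{\mathcal H}_\ell(\lambda)(\zeta R)=-\frac{4\,(c_2\mathcal W\zeta^2R')'}{\zeta\mathcal W}=4E\,\zeta R,$$
which is the eigenvalue equation in (II).

It remains to write the operator in the expanded form (2.4). By (2.3),
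$$-\tfrac14\widetilde{\mathcal H}_\ell(\lambda)y=Dy-\frac{D\zeta}{\zeta}\,y,\qquad Dy=\frac{(c_2\mathcal Wy')'}{\mathcal W}=c_2y''+\Bigl(c_1-2c_2\frac{\xi'}\xi\Bigr)y'.$$
The classical equation (B.4) for $\zeta$ is $c_2\zeta''+(c_1+2c_2\mu'/\mu)\zeta'+\varepsilon\zeta=0$. Hence, by (2.9),
$$-\frac{D\zeta}{\zeta}=2c_2\frac{\phi'}{\phi}\frac{\zeta'}{\zeta}+\varepsilon=\frac{2d_1c_2}{d_2}\frac{\zeta'}{\xi}+\varepsilon.$$
This completes the proof of (II).

We have worked on $I$, but (2.4) is an identity of rational functions and so holds in the complex plane. The zeros of $\xi$ are not zeros of $c_2$, and they are simple by (B.4). Each is therefore a regular singular point of (2.4) with exponents $0$ and $3$. For J1 and J2 the other singular points, $\pm1$ and $\infty$, are regular too, making $\ell+3$ in all.

## 4 Shift relations and shape invariance

Replacing $\lambda$ by $\lambda+\delta$ turns $\xi$ into $\zeta$ and $\mu$ into $\pm\mu/d_2$. By (2.8), it therefore turns $\phi$ into a constant multiple of $\phi'$. So (2.10) gives $\Xi_{\lambda+\delta}[q]=-d_2\zeta\phi'(q/\phi')'$. The relation $R'=-\phi\,(p'/\phi')'$ from (3.1), together with (2.9), now yields
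$$\mathcal F_\ell(\lambda)\,\Xi_\lambda[p]=c_{\mathcal F}\frac{d_1\zeta^2}{\xi}R'=-c_{\mathcal F}\,d_2\zeta\phi'\Bigl(\frac{p'}{\phi'}\Bigr)'=\Xi_{\lambda+\delta}[c_{\mathcal F}p'].\tag{4.1}$$
Here $c_{\mathcal F}p'=f_n(\bar\lambda)P_{n-1}(\eta;\bar\lambda+\delta)$ by (2.1), and $d_0$ is unchanged under $(n,\lambda)\to(n-1,\lambda+\delta)$. This proves (2.5).

To obtain (2.6), apply $\mathcal B_\ell(\lambda)$ to (2.5), use (II), and divide by $f_n(\lambda+\ell\delta)\neq0$. Thus (III) is proved.

Shape invariance,
$$\mathcal F_\ell(\lambda)\mathcal B_\ell(\lambda)=\widetilde{\mathcal H}_\ell(\lambda+\delta)+\mathcal E_1(\lambda+\ell\delta),$$
is a consequence. Both sides multiply $P_{\ell,n}(\eta;\lambda+\delta)$ by $\mathcal E_{n+1}(\lambda+\ell\delta)$. Their difference is a differential operator with an infinite-dimensional kernel, so it is zero.

## 5 Integration formula and completeness

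As in [9, 18], orthogonality comes from an integration by parts. By (2.8), $(v/\phi)'=\kappa w-\Omega$. For polynomials $q$ and $r$, (2.3) and (2.10) therefore give
$$\Xi_\lambda[q]\,\Xi_\lambda[r]\,\mathcal W=c_2w\Bigl(q'-\frac{\phi'}{\phi}q\Bigr)\Bigl(r'-\frac{\phi'}{\phi}r\Bigr)=\kappa wqr+c_2wq'r'-\Bigl(\frac v\phi\,qr\Bigr)'.$$
Since $\alpha,\beta>0$, the functions $c_2w$ and $v/\phi=d_1d_2W(\eta;\lambda+\ell\delta)\,\zeta/\xi$ vanish at the finite ends of $I$. In the Laguerre case they decay exponentially at infinity. Hence
$$\int_I\Xi_\lambda[q]\,\Xi_\lambda[r]\,\mathcal W\,d\eta=\int_I(\kappa qr+c_2q'r')\,w\,d\eta.\tag{5.1}$$

For $q=p$, the right side equals $(\kappa+E)\int_Ipr\,w\,d\eta$ by (2.1). So the $P_{\ell,n}$ are orthogonal, with squared norms $(\kappa+E)h_n(\bar\lambda)/d_0^2$. The values in (2.7) follow from this table:

| | L1 | L2 | J1 | J2 |
|---|---|---|---|---|
| $(\kappa+E)/d_0$ | $n+\alpha+\ell$ | $1$ | $n+\alpha+\ell$ | $n+\beta+\ell$ |
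| $h_n(\bar\lambda)/h_n(\lambda+\ell\delta)$ | $\dfrac1{n+\alpha}$ | $n+\alpha+1$ | $\dfrac{n+\beta+1}{n+\alpha}$ | $\dfrac{n+\alpha+1}{n+\beta}$ |

For completeness we show that the span of the $P_{\ell,n}$ contains every polynomial multiple of $\xi^2$. This idea is due to Gómez-Ullate, Kamran and Milson [5, 7]; see also [11]. The span is the image of all polynomials under $\Xi_\lambda$, and (2.9) gives
$$\Xi_\lambda[\xi q]=\xi^2(\gamma q-d_2q').$$
The map $q\mapsto\gamma q-d_2q'$ multiplies the leading coefficient of a polynomial of degree $k$ by $1$ (L1) or by $\gamma+k>0$ (otherwise). It is thus a bijection of the polynomials, and the claim follows.

Now let $\psi\in L^2(I,\mathcal W\,d\eta)$ be orthogonal to every $P_{\ell,n}$. Then all moments of $\psi\xi^2\mathcal W$ on $I$ vanish. By the Cauchy–Schwarz inequality, $e^{|\eta|/4}\psi\xi^2\mathcal W$ is integrable on $I$. The Fourier transform of $\psi\xi^2\mathcal W$, extended by zero, is therefore analytic in a strip around the real axis, and all its derivatives vanish at the origin. Hence $\psi=0$, which proves (IV).

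## 6 Summary and comments

The differential equation and both shift relations have been obtained from the two derivatives in (3.1). The argument is the same for all four families. The input specific to each family consists of classical formulas applied to one polynomial at a time.

The map $\Xi_\lambda$ is a Darboux transformation, and (4.1) is equivalent to the permutability used in [6]. The gain comes from working with $R$, for which permutability reduces to the product rule and the transformed equation (3.2) has no potential term to identify. A related description of the Darboux transformation, through divisions by positive solutions and a duality, is given for diffusion processes in [10].

Other structural formulas of [9] follow at once. Iterating (2.6) from $P_{\ell,0}=\zeta$ gives the Rodrigues formulas. By (II) and linearity,
$$\widetilde{\mathcal H}_\ell(\lambda)\,\Xi_\lambda[q]=\Xi_\lambda\bigl[-4(c_2wq')'/w\bigr]$$
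for every polynomial $q$, so the spaces $\{\Xi_\lambda[q]:\deg q\le n\}$ are invariant. We have not revisited the supplementary topics of [9], such as generating functions, the extra zeros and the hyperbolic potential.

## A Equivalence with the original forms

Put $\pi_k=P_k(\eta;\lambda+\ell\delta)$, which is $L_k^{(\alpha)}$ or $P_k^{(\alpha,\beta)}$. Put $Q_k=L_k^{(-\alpha)}(\eta)$ for L2 and $Q_k=P_k^{(-\alpha,\beta)}(\eta)$ for J2. In terms of $\alpha$ and $\beta$, the polynomials of [13, 14] are
$$\text{L1:}\quad \zeta\pi_n-L_{\ell-1}^{(\alpha)}(-\eta)\,\pi_{n-1},\tag{A.1}$$
$$\text{L2:}\quad \Bigl(\zeta-\frac n{d_0}Q_{\ell-2}\Bigr)\pi_n+\frac{n+\alpha}{d_0}Q_{\ell-1}\pi_{n-1},\tag{A.2}$$
$$\text{J2:}\quad \Bigl(\zeta+\frac{2nM}{KN}Q_{\ell-1}-\frac{n(\beta+\ell-1)}{d_0K}Q_{\ell-2}\Bigr)\pi_n+\frac{M(n+\alpha)}{d_0N}Q_{\ell-1}\pi_{n-1},\tag{A.3}$$
where
$$M=\ell-\alpha+\beta-1,\qquad K=2\ell-\alpha+\beta-2>0,\qquad N=2n+\alpha+\beta>0.$$
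The original J1 polynomial is $(-1)^{\ell+n}$ times the J2 polynomial at $(-\eta;h,g)$. By parity, (2.2) obeys the same rule, so J1 needs no separate proof. (The names J1 and J2 follow [9] and are interchanged in [14].)

For L1 we argue as in [8]. By (B.2) and (B.5), $p=\pi_n-\pi_{n-1}$ and $p'=-\pi_{n-1}$. Thus $\Xi_\lambda[p]=\zeta\pi_n-(\zeta-\xi)\pi_{n-1}$, which is (A.1) by (B.5).

For L2 and J2, (B.3) gives $d_2p'=\gamma p-(n+\gamma)\pi_n$. Insert this in (2.2), and use $d_0=n+d_1$ and $d_1\zeta-\gamma\xi=d_2\xi'$. The result is
$$\Xi_\lambda[p]=d_0\,\zeta\pi_n+n\pi_n\,(\xi-\zeta)+\xi'\,d_2(p-\pi_n).\tag{A.4}$$
Each of the two differences involves only one of the degrees $\ell$ and $n$, and is given by the classical contiguous relations.

For L2, (B.2) and (B.5) give
$$\xi'=-Q_{\ell-1},\qquad \xi-\zeta=Q_{\ell-1}-Q_{\ell-2},\qquad d_2(p-\pi_n)=n\pi_n-(n+\alpha)\pi_{n-1}.$$
The two terms in $Q_{\ell-1}\pi_n$ cancel in (A.4), and what remains is $d_0$ times (A.2).

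For J2, (B.2) and (B.6) give $\xi'=\frac12MQ_{\ell-1}$ and
$$\xi-\zeta=P_{\ell-1}^{(-\alpha-1,\beta)}=\frac{MQ_{\ell-1}-(\beta+\ell-1)Q_{\ell-2}}{K},$$
$$d_2(p-\pi_n)=(1-\eta)P_{n-1}^{(\alpha+1,\beta)}=\frac{2(n+\alpha)\pi_{n-1}-2n\pi_n}{N}.$$
Since $N-K=2d_0$, the two terms in $Q_{\ell-1}\pi_n$ combine with coefficient
$$nM\Bigl(\frac1K-\frac1N\Bigr)=d_0\,\frac{2nM}{KN}.$$
So (A.4) is $d_0$ times (A.3), and (I) is proved.

For $\ell=0$ we have $\xi=\zeta=1$. The L1 calculation and (A.4) remain valid and give $P_{0,n}=P_n$.

## B Summary: classical formulas

The following formulas and (2.1) are standard; see [1, Chapter 22] and [12, Chapter 18]. Those below hold for all real $a$ and $b$. The argument is $x$ unless shown, and a prime here means $d/dx$.

• Expansions
$$L_k^{(a)}=\sum_{j=0}^k\frac{(a+j+1)_{k-j}}{j!\,(k-j)!}(-x)^j,\qquad P_k^{(a,b)}=\sum_{j=0}^k\frac{(a+j+1)_{k-j}(k+a+b+1)_j}{j!\,(k-j)!}\Bigl(\frac{x-1}2\Bigr)^j.\tag{B.1}$$

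• Parity
$$P_k^{(a,b)}(-x)=(-1)^kP_k^{(b,a)}(x).$$

• Derivatives
$$\bigl(L_k^{(a)}\bigr)'=-L_{k-1}^{(a+1)},\qquad \bigl(P_k^{(a,b)}\bigr)'=\tfrac12(k+a+b+1)P_{k-1}^{(a+1,b+1)},\tag{B.2}$$
$$\begin{aligned}
\bigl(e^{-x}L_k^{(a)}\bigr)'&=-e^{-x}L_k^{(a+1)},&\bigl((1-x)^aP_k^{(a,b)}\bigr)'&=-(k+a)(1-x)^{a-1}P_k^{(a-1,b+1)},\\
\bigl(x^aL_k^{(a)}\bigr)'&=(k+a)x^{a-1}L_k^{(a-1)},&\bigl((1+x)^bP_k^{(a,b)}\bigr)'&=(k+b)(1+x)^{b-1}P_k^{(a+1,b-1)}.
\end{aligned}\tag{B.3}$$

• Differential equations
$$\begin{aligned}
xy''+(a+1-x)y'+ky&=0,&y&=L_k^{(a)},\\
(1-x^2)y''+\bigl(b-a-(a+b+2)x\bigr)y'+k(k+a+b+1)y&=0,&y&=P_k^{(a,b)}.
\end{aligned}\tag{B.4}$$

• Contiguous relations
$$L_k^{(a)}-L_k^{(a-1)}=L_{k-1}^{(a)},\qquad xL_{k-1}^{(a+1)}=(k+a)L_{k-1}^{(a)}-kL_k^{(a)},\tag{B.5}$$
$$\begin{aligned}
P_k^{(a,b-1)}-P_k^{(a-1,b)}&=P_{k-1}^{(a,b)},\\
(2k+a+b)P_k^{(a-1,b)}&=(k+a+b)P_k^{(a,b)}-(k+b)P_{k-1}^{(a,b)},\\
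(2k+a+b)(1-x)P_{k-1}^{(a+1,b)}&=2(k+a)P_{k-1}^{(a,b)}-2kP_k^{(a,b)}.
\end{aligned}\tag{B.6}$$
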